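# Mind the gap: A short proof of the strictness criterion for regularized learning with partial information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannou, Vlatakis-Gkaragkounis and Mertikopoulos showed that, under "follow the regularized leader" (FTRL) with noisy or bandit feedback, an equilibrium of a generic finite game is stochastically asymptotically stable exactly when it is strict. We prove this in about a page. The ingredients are the first-order condition for moving probability between two actions and one application of Doob's inequality. The proof needs no energy function, no martingale limit theorem and no time-dependent bound on the noise, and it treats steep and non-steep regularizers together. Three examples show that the provisos attached to the theorem cannot be dropped.

## 1. Introduction

Regularized learning in a finite game repeats three steps:

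1. Each player turns a vector of scores, one per action, into a mixed strategy.
2. The game is played, and each player forms an estimate of what each action would have earned.
3. The estimates are added to the scores.

Such procedures are designed to keep regret low, which says little about the strategies used from one round to the next. Indeed, uncoupled dynamics cannot converge to Nash equilibrium in every game [8], so one asks instead which equilibria are locally stable. For the replicator dynamics, the classical answer singles out the strict equilibria [9]. Giannou, Vlatakis-Gkaragkounis and Mertikopoulos [1] obtained the same answer for discrete-time FTRL, under a feedback model that includes bandit observations.

**Our contributions.** This paper asks: *how little is needed to prove their theorem?* We derive both directions from one inequality for the *gap* between the scores of two actions.

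*a) Near a strict equilibrium, the gaps only have to stay above a threshold.* The payoffs push them upward, so an initial margin absorbs all future errors.

*b) Near a mixed equilibrium, some gap has to stay in a short interval.* One noisy update takes it out.

This proves Theorems 1 and 2 of [1] and both of their corollaries, for all the regularizers and feedback models considered there. It also covers profiles that are not equilibria, and for steep regularizers it does not require the step-size to be small.

**Related work.** We take the two implications in turn.

**I. Strictness ⟹ Stability.** Earlier proofs are of two kinds. The first kind uses an energy function [1, 13, 15]. In [1] this is the Fenchel coupling, together with its reciprocity and smoothness properties and the variational stability of strict equilibria. Three maximal estimates give stability, a martingale law of large numbers gives a convergent subsequence, and a supermartingale argument gives convergence.

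The second kind follows score gaps, and we take that idea from this literature. It appears in continuous time in [4, 14], for exponential weights in [5], and for general discrete-time methods in [2, 3, 10, 11]; see also the recent survey [12]. The general discrete-time analyses pursue rates or constant step-sizes, which we do not. In their setting the accumulated noise can be unbounded, and it is compared with a growing envelope. They also start from large gaps. For a non-steep regularizer, closeness to equilibrium does not provide large gaps, and [12] imposes a consistency condition for this purpose.

**II. Stability ⟹ Strictness.** For continuous-time FTRL, this direction rests on conservation of volume [6]. For noisy discrete-time FTRL, the idea that one update suffices is due to [1], and Section 5.2 is a shortened form of their argument. That limits of play are equilibria is also well known; see, e.g., [12, 14].

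**Proof techniques.** Our two tools are standard, and the savings come from how they are used. First, the optimality condition translates from strategies to gaps and back *with the same threshold in both directions*; see (6). Any smaller neighborhood therefore gives a positive margin, and neither large gaps nor an energy function are needed. Second, under the hypotheses of [1], the error accumulated up to any time is bounded by *one integrable random variable*. No envelope is needed, and a single pathwise inequality, (9), gives stability and convergence at once.

## 2. Preliminaries

**The stage game.** There are finitely many players $i$, each with a finite action set $\mathcal A_i$ and a payoff function $u_i$. Payoffs are extended multilinearly to the set of mixed profiles $\mathcal X=\prod_i\Delta(\mathcal A_i)$. We write $v_{ia}(x)=u_i(a;x_{-i})$ for the payoff of action $a\in\mathcal A_i$ against $x$, and $v(x)$ for the vector of all these numbers.

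**Nash equilibrium.** A profile $x^*$ is a *Nash equilibrium* if
$$v_{ia}(x^*)\ge v_{ib}(x^*)\qquad\text{for all } i,\ a\in\operatorname{supp}(x_i^*),\ b\in\mathcal A_i .$$
It is *quasi-strict* if the inequality is strict whenever $b\notin\operatorname{supp}(x_i^*)$. It is *pure* if every support is a singleton, and *mixed* otherwise. It is *strict* if it is pure and quasi-strict. A game is *generic* if all its equilibria are quasi-strict.

## 3. Regularized learning

Starting from a given score vector $Y_0$, the players follow
$$X_n=Q(Y_n),\qquad Y_{n+1}=Y_n+\gamma_n\hat v_n,\qquad n=0,1,\dots\tag{FTRL}$$
The step-sizes $\gamma_n>0$ are deterministic, and $\tau_n:=\sum_{k<n}\gamma_k\to\infty$. The signal $\hat v_n$ and the choice map $Q$ are described next.

### 3.1. The feedback model

Let $\mathcal F_n$ be the history just before $\hat v_n$ is generated, including all earlier signals. Write
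$$\hat v_n=v(X_n)+\mu_n+Z_n,$$
where $\mu_n=\mathbb E[\hat v_n\mid\mathcal F_n]-v(X_n)$ is the bias and $Z_n=\hat v_n-\mathbb E[\hat v_n\mid\mathcal F_n]$ is the noise. Let $B_n$ and $M_n$ be constants such that, from every initial score,
$$\|\mu_n\|\le B_n,\qquad \mathbb E\big[\|\hat v_n\|^2\mid\mathcal F_n\big]\le M_n^2 .\tag{1}$$
We use the Euclidean norm; another norm changes these bounds only by a constant factor. The assumptions are as follows.

- **(A1)** *Bias:* $B_n\to0$ and $\sum_n\gamma_nB_n<\infty$.
- **(A2)** *Variance:* $\sum_n\gamma_n^2M_n^2<\infty$.
- **(A3)** *Non-degeneracy:* each mixed equilibrium $x^*$ admits a player $i$, actions $a,b\in\operatorname{supp}(x_i^*)$ and constants $\beta,\pi>0$ such that $\mathbb P(|\hat v_{ia,0}-\hat v_{ib,0}|\ge\beta)\ge\pi$ whenever $X_0$ is close enough to $x^*$.

The first two assumptions enter only through the finiteness of
$$\sigma:=\sum_n\gamma_nB_n+2\Big(\sum_n\gamma_n^2M_n^2\Big)^{1/2}.\tag{2}$$

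*Remark 1.* In [1], (A3) is imposed at every round and is written with "$>0$" in place of "$\ge\pi$". The proof there fixes $\beta$ and this probability before choosing the initial condition, so it treats both as independent of that condition. We have made this explicit. The uniformity is unnecessary when $x^*$ lies in the image of $Q$ (Remark 3), but in general the theorem is false without it (Example B.2).

**Model 1 (Oracle-based feedback).** The players independently draw a pure profile $\alpha_n$ from $X_n$ and observe $\hat v_n=v(\alpha_n)$.

**Model 2 (Payoff-based feedback).** Fix exploration rates $\varepsilon_n\in(0,1]$ with $\varepsilon_n\to0$. The players independently draw $\alpha_n$ from $\hat X_n$ and use the importance-weighted estimator:
$$\hat X_{ia,n}=(1-\varepsilon_n)X_{ia,n}+\frac{\varepsilon_n}{|\mathcal A_i|},\qquad \hat v_{ia,n}=\frac{\mathbf 1\{\alpha_{i,n}=a\}}{\hat X_{ia,n}}\,u_i(\alpha_n).$$

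### 3.2. Regularization

The choice map $Q=(Q_i)_i$ is given by
$$Q_i(y)=\operatorname*{arg\,max}_{x\in\Delta(\mathcal A_i)}\ \sum_{a\in\mathcal A_i}\big[y_ax_a-\theta_i(x_a)\big].\tag{3}$$
Each kernel $\theta_i$ is continuous on $[0,1]$ and $C^2$ on $(0,1]$, with $\inf\theta_i''>0$. Its right derivative at $0$ is $\theta_i'(0)=\lim_{t\downarrow0}\theta_i'(t)\in[-\infty,\infty)$, and $\theta_i'$ is strictly increasing on $[0,1]$.

The regularizer is *steep* if $\theta_i'(0)=-\infty$. The entropic kernel $t\log t$, which gives exponential weights, is steep. The kernel $t^2/2$, which gives Euclidean projection, is not.

If the scores $y_a=\theta_i'(x_a)$ are all finite, then $x$ maximizes each summand of (3), so $Q_i(y)=x$. In particular, the image of $Q$ is dense in $\mathcal X$.

## 4. Analysis and Results

### 4.1. Asymptotic Stability

**Definition 1** ([1]). A profile $x^*\in\mathcal X$ is:

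1. **stochastically stable** if, for each $\delta>0$ and each neighborhood $U$ of $x^*$, we have $\mathbb P(X_n\in U\text{ for all }n)\ge1-\delta$ whenever $X_0=Q(Y_0)$ is close enough to $x^*$;
2. **attracting** if, for each $\delta>0$, we have $\mathbb P(X_n\to x^*)\ge1-\delta$ whenever $X_0=Q(Y_0)$ is close enough to $x^*$;
3. **stochastically asymptotically stable** if it is both.

*Remark 2.* The stability proof in [1, Appendix A] takes $\sum\gamma_nB_n$ and $\sum\gamma_n^2M_n^2$, or equivalently $\sigma$, to be small in terms of $U$ and $\delta$. We refer to this as stability *for small step-sizes*. The proviso is unnecessary for steep regularizers (Theorem 1(b)), but cannot be removed in general (Example B.1).

### 4.2. Main Results

> **Main Theorem** ([1]). In a generic game, under (A1)–(A3), every profile $x^*$ satisfies
> $$x^*\text{ is a strict equilibrium}\iff x^*\text{ is stochastically asymptotically stable.}$$
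> If some regularizer is not steep, "$\Longrightarrow$" is meant for small step-sizes.

The formal version in [1] consists of two theorems, which are contained in the next two statements. Both hold in every finite game.

**Theorem 1.** *Assume (A1) and (A2). Let $x^*$ be a strict equilibrium in which player $i$ uses action $a_i$. Let $U$ be a neighborhood of $x^*$ and let $\delta>0$. Then*
$$\mathbb P\big(X_n\in U\text{ for all }n,\text{ and }X_n\to x^*\big)\ge1-\delta\tag{4}$$
*in each of the following cases.*

- *(a) $X_0\in U_0$ and $\sigma\le\kappa\delta$, where the neighborhood $U_0$ of $x^*$ and the constant $\kappa>0$ depend only on $U$, the game and the regularizers.*
- *(b) The regularizers are steep and $X_0$ is close enough to $x^*$.*
- *(c) The initial gaps $Y_{ia_i,0}-Y_{ib,0}$, $b\ne a_i$, are all large enough.*

*In (b) and (c), $\sigma$ may have any finite value.*

**Theorem 2.** *Assume (A3) and let $x^*$ be a mixed equilibrium. For any step-sizes, there is a neighborhood $U$ of $x^*$ such that $\mathbb P(X_1\notin U)\ge\pi$ whenever $X_0\in U$. In particular, $x^*$ is not stochastically stable.*

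Profiles that are not equilibria are handled by the following fact.

**Proposition 1.** *Assume (A1) and (A2). If $X_n\to x^*$ with positive probability from some initial score, then $x^*$ is a Nash equilibrium.*

These three statements give the Main Theorem. The forward implication is Theorem 1(a) and (b). Conversely, a stochastically asymptotically stable profile is an equilibrium by Proposition 1, pure by Theorem 2, and hence strict if the game is generic. Genericity, which the corollaries of [1] also assume, is used only in this last step, and it is needed there (Example B.3).

**Corollary 1.** *In a generic game, the equivalence of the Main Theorem holds for Model 1 if $\sum_n\gamma_n^2<\infty$.*

**Corollary 2.** *In a generic game, the equivalence of the Main Theorem holds for Model 2 if $\sum_n\gamma_n\varepsilon_n<\infty$ and $\sum_n\gamma_n^2/\varepsilon_n<\infty$.*

Appendix A checks (A1)–(A3) for the two models.

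## 5. Our Techniques

This section proves Theorems 1 and 2 and Proposition 1 in full. The first lemma relates strategies to gaps through the strictly decreasing function
$$f_i(t)=\theta_i'(1-t)-\theta_i'(t),\qquad 0<t<1 .$$

**Lemma 1.** *Let $x=Q_i(y)$ and let $a\ne b$ be actions of player $i$. If $x_a>0$, then*
$$y_a-y_b\ \ge\ \theta_i'(x_a)-\theta_i'(x_b),\tag{5}$$
*with equality if also $x_b>0$. Moreover, for every $t\in(0,1)$,*
$$x_a\ge1-t\quad\Longrightarrow\quad y_a-y_b\ge f_i(t)\quad\Longrightarrow\quad x_b\le t.\tag{6}$$

*Proof.* Moving mass $\eta\in(0,x_a]$ from $a$ to $b$ cannot increase the objective in (3). Thus
$$\eta\,(y_a-y_b)\ge[\theta_i(x_a)-\theta_i(x_a-\eta)]-[\theta_i(x_b+\eta)-\theta_i(x_b)].$$
Divide by $\eta$ and let $\eta\downarrow0$ to get (5). If $x_b>0$, exchanging $a$ and $b$ gives the reverse inequality.

If $x_a\ge1-t$, then $x_b\le t$, and (5) gives $y_a-y_b\ge f_i(t)$. If $x_b>t$, then $x_a<1-t$, and the reverse inequality gives $y_a-y_b<f_i(t)$. ∎

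The second lemma bounds the largest error that ever accumulates in the scores,
$$R=\sup_n\Big\|\sum_{k<n}\gamma_k\big(\hat v_k-v(X_k)\big)\Big\| .$$
It uses Doob's inequality [7, Theorem 2.2]: a real square-integrable martingale satisfies $\mathbb E\sup_nS_n^2\le4\sup_n\mathbb E S_n^2$.

**Lemma 2.** *Under (A1) and (A2), $\mathbb E R\le\sigma$.*

*Proof.* The bias contributes at most $\sum_k\gamma_kB_k$ to $R$. The noise $S_n=\sum_{k<n}\gamma_kZ_k$ is a martingale, so its increments are orthogonal, and $\mathbb E\|Z_k\|^2\le\mathbb E\|\hat v_k\|^2\le M_k^2$. Summing Doob's inequality over coordinates gives
$$\big(\mathbb E\sup_n\|S_n\|\big)^2\le\mathbb E\sup_n\|S_n\|^2\le4\sum_k\gamma_k^2M_k^2 .\qquad∎$$

Summing (FTRL) and using the definition of $R$, we have for all $i,a,b,n$
$$Y_{ia,n}-Y_{ib,n}\ \ge\ Y_{ia,0}-Y_{ib,0}+\sum_{k<n}\gamma_k\big[v_{ia}(X_k)-v_{ib}(X_k)\big]-2R.\tag{7}$$

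### 5.1. Stability of Strict Nash Equilibria

*Proof of Theorem 1.* Throughout, $i$ ranges over the players and $b$ over $\mathcal A_i\setminus\{a_i\}$. By strictness and continuity, there are $t\in(0,1)$ and $c>0$ such that the set
$$V=\{x\in\mathcal X: x_{ib}\le t\text{ for all }i,b\}$$
lies in $U$, and $v_{ia_i}-v_{ib}\ge c$ on $V$. Suppose that the gaps start with a margin $m>0$:
$$Y_{ia_i,0}-Y_{ib,0}\ge f_i(t)+m\qquad\text{for all }i,b.\tag{8}$$
We claim that, on the event $\{2R\le m\}$,
$$Y_{ia_i,n}-Y_{ib,n}\ge f_i(t)+c\,\tau_n\qquad\text{for all }i,b,n.\tag{9}$$
Indeed, if (9) holds at all times $k<n$, then (6) gives $X_k\in V$ at those times, and (7) gives (9) at time $n$.

By (9) and (6), $X_n$ never leaves $V$. Since $\tau_n\to\infty$, each gap eventually exceeds $f_i(t')$ for any given $t'\in(0,1)$, so (6) also gives $X_{ib,n}\to0$. By Markov's inequality and Lemma 2, $\mathbb P(2R>m)\le2\sigma/m$. Hence (4) holds whenever (8) holds with $m\ge2\sigma/\delta$. This proves (c).

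Now let $0<s<t$ and $U_0=\{x:x_{ia_i}\ge1-s\text{ for all }i\}$. If $X_0\in U_0$, the first implication in (6) gives (8) with
$$m=\min_i\,[f_i(s)-f_i(t)]>0 .$$
For (a), take $s=t/2$ and $\kappa=m/2$. For (b), steepness gives $m\to\infty$ as $s\downarrow0$. ∎

### 5.2. Instability of Mixed Nash Equilibria and of Non-Equilibria

*Proof of Theorem 2.* Take $i,a,b,\beta,\pi$ from (A3). Since $x^*_{ia},x^*_{ib}>0$, the function $\varphi(x)=\theta_i'(x_{ia})-\theta_i'(x_{ib})$ is finite and continuous near $x^*$. Choose a neighborhood $U$ of $x^*$ on which (A3) applies, $x_{ia},x_{ib}>0$, and $|\varphi(x)-\varphi(x^*)|<\gamma_0\beta/2$. If $X_0$ and $X_1$ both lie in $U$, the equality case of (5) gives
$$\gamma_0\,|\hat v_{ia,0}-\hat v_{ib,0}|=|\varphi(X_1)-\varphi(X_0)|<\gamma_0\beta .$$
By (A3), $X_0\in U$ therefore implies $\mathbb P(X_1\notin U)\ge\pi$. There are initial states $Q(Y_0)$ arbitrarily close to $x^*$, so stability fails for every $\delta<\pi$. ∎

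*Remark 3.* Suppose that $x^*=Q(y)$ for some $y$, as happens if $x^*$ has full support or no regularizer is steep. It then suffices to run this proof from $Y_0=y$, because $X_0=x^*$ lies in every neighborhood of $x^*$. In that case (A3) is needed at only one initial score.

*Proof of Proposition 1.* By Lemma 2, there is an outcome with $R<\infty$ and $X_n\to x^*$. If $x^*$ is not an equilibrium, then $v_{ia}(x^*)>v_{ib}(x^*)$ for some $i$, $a$ and $b\in\operatorname{supp}(x_i^*)$. Since $\tau_n\to\infty$, (7) gives $Y_{ia,n}-Y_{ib,n}\to\infty$. Then $X_{ib,n}\to0$ by (6), contradicting $x^*_{ib}>0$. ∎

## 6. Discussion

The proof shows why the step-size matters for some regularizers and not for others. The probability of failure is at most $2\sigma/m$, where $m$ is the initial margin. A steep regularizer turns closeness to $x^*$ into an arbitrarily large margin. A non-steep one guarantees only a bounded margin, so $\sigma$ has to be made small instead.

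The distinction disappears if initial conditions are described by scores. Fix a generic game, any regularizers, and any step-sizes and feedback satisfying (A1)–(A3). By Theorem 1(c), Theorem 2 and Proposition 1, a profile $x^*$ is a strict equilibrium if and only if, for every $U$ and $\delta$, at least one initial score satisfies (4).

## Appendix A. Proof of the assumptions for Models 1 and 2

**(A1) and (A2).** In Model 1 the signal is unbiased and bounded, so $B_n=0$ and $M_n=O(1)$. In Model 2, $\mathbb E[\hat v_n\mid\mathcal F_n]=v(\hat X_n)$ and $v$ is Lipschitz, so $B_n=O(\varepsilon_n)$. Also,
$$\mathbb E[\hat v_{ia,n}^2\mid\mathcal F_n]\le\frac{\max|u_i|^2}{\hat X_{ia,n}}\le\frac{|\mathcal A_i|\max|u_i|^2}{\varepsilon_n},$$
so $M_n^2=O(1/\varepsilon_n)$. The conditions of the corollaries thus give (A1) and (A2). In both models, scaling the step-sizes down makes $\sigma$ as small as desired.

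**(A3).** We use the following fact, which is stated in [1, Appendix B], and give a self-contained proof.

**Lemma A.1.** *If $x^*$ is a mixed equilibrium of a generic game, then $u_i(a;\alpha_{-i})\ne u_i(b;\alpha_{-i})$ for some player $i$, some $a,b\in\operatorname{supp}(x_i^*)$, and some pure profile $\alpha_{-i}$ in the support of $x^*_{-i}$.*

*Proof.* Suppose not, and let $F$ be the face of $\mathcal X$ spanned by the support of $x^*$. Throughout $F$, every player $i$ is indifferent among the actions in $\operatorname{supp}(x_i^*)$. The set $E$ of equilibria in $F$ is closed and contains $x^*$.

At any $x\in E$, all these actions are best replies. By quasi-strictness, $x$ has the same support as $x^*$ and all other actions are strictly worse. The strict inequalities persist near $x$, so $E$ is open in $F$. Since $F$ is connected, $E=F$. But then the vertices of $F$ have the same support as $x^*$, which is impossible because $x^*$ is mixed. ∎

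Take $i,a,b,\alpha_{-i}$ as in the lemma, labeled so that $u_i(a;\alpha_{-i})\ne0$. In both models, each player $j$ draws each action $a'$ in round $0$ with probability at least $\min\{X_{ja',0},1/|\mathcal A_j|\}$. Hence, for $X_0$ near $x^*$, the profile $(a;\alpha_{-i})$ is drawn with probability at least some constant $\pi>0$.

On that event, $|\hat v_{ia,0}-\hat v_{ib,0}|$ equals $|u_i(a;\alpha_{-i})-u_i(b;\alpha_{-i})|>0$ in Model 1, and is at least $|u_i(a;\alpha_{-i})|>0$ in Model 2. This proves (A3), and with it both corollaries. ∎

## Appendix B. The provisos are necessary

The examples below are not used in the proofs. In all three, $\gamma_n=(n+1)^{-2/3}$. *Gaussian feedback* means $\hat v_n=v(X_n)+Z_n$ with independent standard Gaussian vectors $Z_n$; it satisfies (A1)–(A3).

**Example B.1 (Small step-sizes for non-steep regularizers).** One player has two actions with payoffs $(1,0)$, the kernel $t^2/2$, and Gaussian feedback. The score $Y_0=(1,0)$ gives $X_0=(1,0)$, which is the strict equilibrium itself. With a fixed positive probability, the gap at time $1$ is at most $-1$, and then $X_1=(0,1)$. For these fixed step-sizes, the strict equilibrium is therefore not stochastically stable.

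**Example B.2 (Uniformity in (A3)).** One player has three actions with payoffs $(0,0,-1)$ and the entropic kernel. Let $x^*=(\tfrac12,\tfrac12,0)$, $r_n=2^{-n}$ and $D_n=Y_{1,n}-Y_{2,n}$. Let $\bar D_n$ be the point of $[-r_n,r_n]$ closest to $D_n$, and set
$$\hat v_{1,n}=\frac{r_{n+1}\omega_n-\bar D_n}{\gamma_n},\qquad\hat v_{2,n}=0,\qquad\hat v_{3,n}=-1 .$$
Here, given $\mathcal F_n$, the variable $\omega_n$ equals $\pm1$ with probability $X_{3,n}/2$ each, and $0$ otherwise.

The signals are bounded and we may take $B_n=r_n/\gamma_n$, so (A1) and (A2) hold. At every round, $|\hat v_{1,n}-\hat v_{2,n}|\ge r_{n+1}/\gamma_n$ with conditional probability at least $X_{3,n}/2>0$. Every mixed equilibrium has support $\{1,2\}$, so (A3) holds at every round with "$>0$" in place of "$\ge\pi$".

If $|D_0|\le1$, induction gives $D_{n+1}=r_{n+1}\omega_n$. Moreover,
$$X_{3,n}\le\frac{X_{3,n}}{X_{2,n}}=\frac{X_{3,0}}{X_{2,0}}\,e^{-\tau_n}.$$
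Hence $X_n\to x^*$. Also, $D_n=0$ for all $n\ge1$ outside an event of probability at most $(X_{3,0}/X_{2,0})\sum_ne^{-\tau_n}$, and this bound tends to $0$ as $X_0\to x^*$. So the mixed equilibrium $x^*$ is stochastically asymptotically stable.

**Example B.3 (Genericity).** Three players $i\in\mathbb Z/3\mathbb Z$ have actions $\{0,1\}$, payoffs $u_i(\alpha)=-\alpha_i\alpha_{i+1}$, entropic kernels, and Gaussian feedback. The profile $x^*$ in which everyone plays $0$ is a pure equilibrium that is not strict.

Put $G_{i,n}=Y_{i0,n}-Y_{i1,n}$ and $p_{i,n}=X_{i1,n}=1/(1+e^{G_{i,n}})$. Then
$$\Big|G_{i,n}-G_{i,0}-\sum_{k<n}\gamma_kp_{i+1,k}\Big|\le2R .$$
In particular, $G_{i,n}\ge G_{i,0}-2R$. Since $G_{i,0}\to\infty$ as $X_0\to x^*$, Lemma 2 and Markov's inequality show that $x^*$ is stochastically stable.

Now fix an outcome with $R<\infty$, and let $T_i=\sum_k\gamma_kp_{i,k}$. If $T_{i+1}<\infty$, then $G_{i,n}$ is bounded, so $p_{i,n}\ge c$ for some $c>0$. This gives $T_i=\infty$. It also gives $p_{i-1,n}=O(e^{-c\tau_n})$, and hence $T_{i-1}<\infty$. Repeating the argument from $T_{i-1}<\infty$ yields $T_{i-2}=\infty$, which is a contradiction because $i-2=i+1$ modulo $3$.

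So every $T_i$ is infinite, every $G_{i,n}$ tends to infinity, and $X_n\to x^*$ almost surely from every initial score. The non-strict equilibrium $x^*$ is therefore stochastically asymptotically stable in the sense of Definition 1.
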